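# Classification of multiple radial SLE(0)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The drifts of multiple radial SLE(0) solve $n$ coupled quadratic equations, obtained from the radial BPZ system as $\kappa\to0$. We find all smooth solutions on the configuration chamber, for every $n$ and every value of the energy $\lambda$. They are finite in number, and each is an analytic, rotation-invariant gradient. For even $n$ and no rotation there is a sharp transition. There are exactly $\binom n{n/2}$ solutions when $\lambda\ge-3/2$, while below this value solutions exist at only finitely many energies. We also enumerate the solutions of the radial stationary relations by link patterns.

## 1 Introduction

Several Schramm–Loewner evolutions can be grown in one domain only if the result does not depend on the order of growth. For $\kappa>0$, Dubédat [Dub] showed that this requirement leads to the Belavin–Polyakov–Zamolodchikov (BPZ) equations. As $\kappa\to0$ the curves become deterministic, and the linear BPZ equations turn into quadratic equations for the drifts.

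In the chordal setting this limit is well understood. Peltola and Wang [PW] showed that the curves form the real locus of a rational function with real critical points. This ties them to the Shapiro conjecture, proved for rational functions by Eremenko and Gabrielov [EG1, EG2]. Alberts, Byun, Kang and Makarov [ABKM] expressed the drifts through the poles of that function. Chen and Wu recently classified the global real solutions of the chordal equations; see the introduction of [CHW].

Less is known in the radial setting. Krusell, Wang and Wu [KWW] studied the limit for two curves. Zhang [Zha] constructed systems of $n$ curves from algebraic stationary relations, and left their enumeration and classification as conjectures. For $\kappa>0$, Huang and Wu [HW] computed the dimensions of the radial BPZ solution spaces. These dimensions do not determine the answer at $\kappa=0$, because a real branch of the quadratic equations may exist over only part of the chamber.

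In this article we solve the radial problem. Theorem 1.1 counts the global solutions for all parameters. Theorem 1.2 describes the solutions at a single configuration, and Corollary 1.3 enumerates those of the stationary relations. Proposition 1.4 identifies the curves.

### 1.1 The classical radial system

Fix $n\ge2$ and let
$$\mathfrak X_n=\{\theta\in\mathbb R^n:\theta_1<\dots<\theta_n<\theta_1+2\pi\},\qquad c_{jk}=\cot\frac{\theta_k-\theta_j}2 .$$
We consider the equations
$$H_j(\theta,u):=\frac12u_j^2+\sum_{k\ne j}\Big(c_{jk}u_k-\frac32(1+c_{jk}^2)\Big)=\lambda,\qquad 1\le j\le n. \tag{1.1}$$
They are the leading order of the radial BPZ system for $\mathcal Z=e^{\mathcal U/\kappa}$, with $u=\nabla\mathcal U$. A *section* is a map $u:\mathfrak X_n\to\mathbb R^n$ that solves (1.1) at every $\theta$. Write
$$\nu=\sum_ju_j,\qquad \mathsf P_n=\{p\in\{1,\dots,n\}:n-p\text{ is even}\}.$$

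**Theorem 1.1.** *Fix $\lambda\in\mathbb R$. Every smooth section is real-analytic, is a gradient, and has constant $\nu$. The number of smooth sections with parameters $(\lambda,\nu)$ is*
$$\begin{cases}
\binom n{(n-p)/2}, & \nu=\pm p\sqrt{2\lambda+p^2-1}\ne0,\quad p\in\mathsf P_n;\\[2pt]
\binom n{n/2}, & \nu=0,\quad n\text{ even},\quad \lambda\ge-\frac32;\\[2pt]
\binom n{(n-p)/2}, & \nu=0,\quad \lambda=\frac{1-p^2}2,\quad p\in\mathsf P_n\setminus\{2\};\\[2pt]
0,&\text{otherwise.}
\end{cases}$$
*Every continuous section is smooth, except when $n$ is even and $(\lambda,\nu)=(-\frac32,0)$.*

No growth or boundary condition is imposed. The transition at $\lambda=-3/2$ is not visible in the dimension count for $\kappa>0$, where the space with $\nu=0$ and even $n$ has dimension $\binom n{n/2}$ for every $\lambda$ [HW, Theorem 1.2]. For $n=2$ it can be read from the formula
$$u_1=-u_2=c_{12}\pm\sqrt{4c_{12}^2+3+2\lambda}.$$
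At $\lambda=-3/2$ the two branches cross, which explains the exception in the theorem.

Zhang observes that at $\kappa=0$ commutation alone does not force the drifts to have a potential. Theorem 1.1 concerns the systems governed by (1.1), and we make no claim about others.

We prove Theorem 1.1 in Section 4. The main difficulty is to exclude sections below the threshold, although real solutions exist over parts of the chamber. A heat flow on Wronskians drives any such section to a collision that removes two points, and induction leads to $n=2$. Reduction through collisions is modelled on [FK].

### 1.2 Real solutions and link patterns

Let $0\le m\le n/2$ and $p=n-2m$. A *radial link pattern* with $m$ chords is an isotopy class of $m$ disjoint arcs in the punctured disc, joining marked points $e^{i\theta_j}$ in pairs, such that the other $p$ marked points can be joined to the origin by disjoint rays. After lifting by $z=e^{iw}$, each chord has a left end and a right end. A pattern is determined by its set of right ends, and every $m$-element set occurs. Hence there are $\binom nm$ patterns.

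Section 2.3 attaches a *net* of curves to each real solution of (1.1).

**Theorem 1.2.** *Fix $\theta\in\mathfrak X_n$. For every $\lambda\in\mathbb C$, the system (1.1) has $2^n$ complex solutions counted with multiplicity, and*
$$\prod_u\big(t-\nu(u)\big)=t^{d_n}\prod_{p\in\mathsf P_n}\big(t^2-p^2(2\lambda+p^2-1)\big)^{\binom n{(n-p)/2}}, \tag{1.2}$$
*where $d_n=\binom n{n/2}$ for even $n$ and $d_n=0$ for odd $n$.*

*Let $\lambda$ be real. Suppose that either $\nu=\pm p\sqrt{2\lambda+p^2-1}$ is real and nonzero with $p\in\mathsf P_n$, or $n$ is even, $p=\nu=0$ and $\lambda>-3/2$. Then all solutions with this value of $\nu$ are real and simple. Their nets realize each link pattern with $(n-p)/2$ chords exactly once.*

The stationary relations of [Zha], with spin $\mu$, are
$$\mu+\sum_{j}\cot\frac{\zeta_a-\theta_j}2=2\sum_{b\ne a}\cot\frac{\zeta_a-\zeta_b}2,\qquad1\le a\le m. \tag{1.3}$$
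The unknown is a set of $m$ distinct points of $\mathbb C/2\pi\mathbb Z$ different from the $\theta_j$.

**Corollary 1.3.** *Fix $\mu\in\mathbb R$ and $m\le n/2$. For every $\theta$, the system (1.3) has at most $\binom nm$ solutions, and each is invariant under complex conjugation. For $\theta$ outside a proper analytic subset there are exactly $\binom nm$, one for each link pattern with $m$ chords.*

We prove both statements in Section 3. The square-free basis, and the continuation of (1.2) from a range of parameters where it can be computed, are adapted from [HW]. The use of nets to keep real solutions apart is the method of [EG2]. Closely related counting and reality theorems are known for Gaudin models [SV, MTV1, MTV2]. We give a direct proof because Theorem 1.1 also needs the link patterns and the degenerate parameters.

### 1.3 Loewner curves

**Proposition 1.4.** *Let $u$ be a smooth section and fix $j$. The radial Loewner chain driven by*
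$$\dot\theta_j=u_j(\theta),\qquad \dot\theta_k=c_{jk}\quad(k\ne j)$$
*runs along the curve of the initial net that starts at $\theta_j$.*

For solutions built from (1.3), this is the description by horizontal trajectories in [Zha]. The chordal analogue is in [PW, ABKM].

**Outline.** Section 2 translates (1.1) into a differential equation and defines nets. Section 3 constructs the real solutions. Section 4 shows that there are no other global ones.

## 2 Preliminaries

### 2.1 The solutions at one configuration

Let $\mathsf S(\theta,\lambda)$ be the multiset of complex solutions of (1.1). We allow $\theta$ to lie in a complex neighbourhood of $\mathfrak X_n$.

**Lemma 2.1.** *The multiset $\mathsf S(\theta,\lambda)$ has $2^n$ elements and varies continuously. Its symmetric polynomials are polynomials in $\lambda$ and the $c_{jk}$. The symmetric polynomials of a part that is separated from the rest are holomorphic in $(\theta,\lambda)$.*

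*For fixed real $\theta$ and $\lambda\to+\infty$, the solutions are real and simple, and have the form $u^\epsilon=\sqrt{2\lambda}\,(\epsilon+o(1))$ with $\epsilon\in\{\pm1\}^n$.*

*Proof.* The leading monomials $u_j^2$ are pairwise coprime, so the $H_j-\lambda$ form a Gröbner basis. The square-free monomials are therefore a basis of the quotient algebra. In this basis, multiplication by $u_1,\dots,u_n$ is given by commuting matrices with entries polynomial in $\lambda$ and the $c_{jk}$. Their joint spectrum is $\mathsf S(\theta,\lambda)$, and the first assertions follow by taking spectral projections.

For $\hat u=u/\sqrt{2\lambda}$ the equations read $\hat u_j^2=1+O(\lambda^{-1/2})$. The implicit function theorem gives $2^n$ simple real solutions. ∎

**Lemma 2.2.** *Every real-analytic section is a gradient.*

*Proof.* With $\{F,G\}=\sum_k(\partial_{u_k}F\,\partial_{\theta_k}G-\partial_{\theta_k}F\,\partial_{u_k}G)$, we have
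$$\{H_i,H_j\}=(1+c_{ij}^2)(H_j-H_i).$$
This is the principal symbol of the commutator identity in [HW, Lemma 2.1], and can also be checked directly.

At a simple solution the matrix $A=(\partial_{u_k}H_j)$ is invertible. Let $J=(\partial_ku_j)$ be the Jacobian matrix of the local branch. Differentiating (1.1) and using the vanishing of the brackets gives $A(J-J^{\mathsf T})A^{\mathsf T}=0$. So simple branches are closed.

Now let $u$ be an analytic section at $\lambda_0$. Choose $\theta^0$ where the number of distinct points of $\mathsf S(\theta,\lambda_0)$ is maximal. For $(\theta,\lambda)$ near $(\theta^0,\lambda_0)$, average the solutions lying near $u(\theta^0)$. This average is analytic, and by maximality it equals $u(\theta)$ when $\lambda=\lambda_0$.

By Lemma 2.1, all solutions are simple for a dense open set of $(\theta,\lambda)$. The average is closed on that set, hence wherever it is defined. Thus $u$ is closed near $\theta^0$, and on all of $\mathfrak X_n$ by analyticity. The chamber is convex, so $u$ is a gradient. ∎

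### 2.2 A second-order equation

Put $W(w)=\prod_j\sin\frac{w-\theta_j}2$ and $b_j=-\sum_{k\neq j}c_{jk}$. Define
$$Q(w)=\sum_j\left(\frac3{16\sin^2\frac{w-\theta_j}2}+\frac{u_j}8\cot\frac{w-\theta_j}2\right)+\frac{2\lambda-1}{16}. \tag{2.1}$$
Then
$$16\,Q(\pm i\infty)=2\lambda-1\mp2i\nu. \tag{2.2}$$
Let $V$ be the two-dimensional space of functions $y=\sqrt W\psi$ with $\psi''=Q\psi$. Its Wronskian is a constant multiple of $W$.

**Lemma 2.3.** *The vector $u$ solves (1.1) if and only if all elements of $V$ are entire. In that case $V$ is invariant under the shift $w\mapsto w+2\pi$, and*
$$y'(\theta_j)=\tfrac14(b_j-u_j)\,y(\theta_j)\qquad\text{for }y\in V. \tag{2.3}$$

*Proof.* With $s=w-\theta_j$ we have $Q=\frac3{4s^2}+\frac{u_j}{4s}+Q_j+O(s)$. The exponents are $-\frac12$ and $\frac32$. A series $s^{-1/2}(1+a_1s+\cdots)$ can solve the equation only with $a_1=-u_j/4$, and it exists exactly when $Q_j=u_j^2/16$. Expanding (2.1) gives
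$$u_j^2/16-Q_j=(H_j-\lambda)/8.$$Multiplying the series by $\sqrt W$ gives (2.3). ∎

Let $\mathcal T_m$ be the span of $e^{ikw}$ for $k=-\frac m2,-\frac m2+1,\dots,\frac m2$. An element has *degree $m$* if its two extreme coefficients are nonzero. It then has $m$ zeros modulo $2\pi$.

**Lemma 2.4.** *Let $V$ be a two-dimensional space of entire functions whose Wronskian is a multiple of $W$. Suppose $V$ contains $e^{-\mu w/4}T$, where $\mu\in\mathbb C$ and $T$ has degree $m$. Put $p=n-2m$. Then $V$ comes from a unique solution of (1.1), which has*
$$2\lambda=\mu^2+1-p^2,\qquad\nu=p\mu. \tag{2.4}$$

*Proof.* The functions $y/\sqrt W$ have constant Wronskian. They therefore solve an equation $\psi''=Q\psi$ with $Q$ holomorphic away from the zeros of $W$. At each such zero the vanishing orders of $V$ are $0$ and $2$, so $Q=\frac3{4s^2}+O(1/s)$.

Computing $Q$ from the given element shows that it is $2\pi$-periodic, with $16Q(\pm i\infty)=(\mu\mp ip)^2$. Hence $Q$ has the form (2.1). Now apply Lemma 2.3 and (2.2). ∎

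By (2.3), the solution depends continuously on $V$.

Suppose now that $\theta,\lambda,u$ are real. Then $V$ is stable under $y\mapsto y^*$, where $y^*(w)=\overline{y(\bar w)}$. Write $16Q(+i\infty)=(\mu-ir)^2$ with $\mu\in\mathbb R$ and $r\ge0$.

In the variable $e^{iw}$, the points $w=\pm i\infty$ are regular singular. The exponents at $+i\infty$ correspond to $\exp\big(-\frac{in}4w\pm\frac{\mu-ir}4w\big)$. Eigenvectors of the shift are entire and have moderate growth, so they are finite sums of exponentials.

If $r>0$, the solutions of minimal growth at $+i\infty$ are the multiples of
$$y_\circ=e^{-\mu w/4-i(n-r)w/4}\big(1+O(e^{iw})\big).$$
This Frobenius solution is an eigenvector of the shift and depends continuously on the parameters. We use the following terms.

- The solution $u$ has **type $p\geq1$** if $r=p$ and $y_\circ^*\in\mathbb Cy_\circ$. Then $y_\circ$ is a multiple of $e^{-\mu w/4}T$ with $T$ real of degree $(n-p)/2$. In particular $p\in\mathsf P_n$.
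- It is **elliptic** if $r>0$ and $y_\circ^*\notin\mathbb Cy_\circ$. This is an open condition. It forces $\mu=0$, since otherwise the two eigenvalues of the shift have different moduli and $*$ preserves each eigenline.
- It has **type $0$** if $n$ is even, $\nu=0$ and $\lambda>-3/2$. Such a solution may also be elliptic.

### 2.3 Nets

For a real solution, choose a basis $y_1,y_2$ of $V$ that is real on $\mathbb R$, and put $f=y_1/y_2$. The *net* is
$$\Gamma=\{w:\operatorname{Im}w>0,\ f(w)\in\mathbb R\cup\{\infty\}\}.$$
It is $2\pi$-periodic and independent of the basis.

The only critical points of $f$ are the points $\theta_j+2\pi k$, and they are simple. So $\Gamma$ is a disjoint union of analytic curves, and exactly one of them leaves each of these points. Such a curve is a *chord* if it ends at another marked point, and a *ray* otherwise.

**Lemma 2.5.** *The net of a solution of type $p\geq0$ has at most $p$ rays per period. The matching formed by its chords is locally constant as $(\theta,\lambda,u)$ varies among solutions of type $p$.*

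*Proof.* The net is the zero set of $h=\operatorname{Im}(y_1\overline{y_2})/\operatorname{Im}w$. On $\mathbb R$ this function is a nonzero multiple of $W$. Hence $0$ is a regular value of $h$ on the closed half-plane, and the zero set meets $\mathbb R$ transversally. It follows that the part of $\Gamma$ below a transversal horizontal line changes only by an isotopy under small perturbations. It remains to control large heights.

Let $p\ge1$. Take for $y_2$ a real multiple of $y_\circ$. Then $f'$ is a multiple of $W/y_2^2$, and
$$f'=Ce^{(\mu-ip)w/2}(1+o(1))\qquad\text{as }\operatorname{Im}w\to\infty.$$
This holds uniformly over a period and locally uniformly in the parameters. Since $p>0$, integration gives $f'/f\to(\mu-ip)/2$. Along high horizontal lines, $\arg f$ therefore has derivative close to $-p/2$. So above a fixed height, $\Gamma$ consists of $p$ curves per period, transversal to all horizontal lines. The claim follows.

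Let $p=0$. It suffices to find one horizontal line that misses $\Gamma$. There are three cases.

- If $\lambda>1/2$, the eigenvectors of the shift can be taken real. Their ratio has argument $\frac\mu2\operatorname{Im}w+\text{const}+o(1)$. Choose a large height where this is close to $\pi/2$ modulo $\pi$.
- If $\lambda=1/2$, the exponents coincide. The shift has a single eigenline, so we may take $y_2$ in it. Then $f=Cw+O(1)$, where $2\pi C=f(w+2\pi)-f(w)$ is real and nonzero. Any high line works.
- If $-3/2<\lambda<1/2$, then $\mu=0$ and $0<r<2$, so the eigenvalue of $y_\circ$ is not real. Here $\Gamma=\{|y_\circ/y_\circ^*|=1\}$, and this ratio tends to $0$ at $+i\infty$. Any high line works. ∎

## 3 Real solutions

*Proof of Theorem 1.2.* The number of solutions is given by Lemma 2.1. Formula (1.2) is proved in Lemma 3.1. The remaining statements are in Proposition 3.2. ∎

### 3.1 Large energy

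**Lemma 3.1.** *Fix $\theta$ and $\epsilon\in\{\pm1\}^n$, and put $p=\sum_j\epsilon_j$. For large $\lambda$, the solution $u^\epsilon$ has $\nu=p\sqrt{2\lambda+p^2-1}$. If $p\ge0$, the right ends of its chords are exactly the $\theta_j$ with $\epsilon_j=-1$. Moreover, (1.2) holds for all $\lambda\in\mathbb C$.*

*Proof.* Write $16Q(+i\infty)=(\mu-ip')^2$ with $\mu>0$ and $p'\in\mathbb R$. Then $\mu\sim\sqrt{2\lambda}$ and $p'=\nu/\mu\to p$.

The eigenvalues of the shift have different moduli, so its eigenvectors can be taken real. By the exponents at $+i\infty$, they are
$$e^{-\mu w/4}T\quad\text{and}\quad e^{\mu w/4}\widetilde T,$$
with $T,\widetilde T$ real of degrees $m=(n-p')/2$ and $n-m$. Thus $p'$ is an integer, and $p'=p$ for large $\lambda$. This gives the value of $\nu$, and hence (1.2) for large $\lambda$. Both sides of (1.2) are polynomials in $\lambda$, so it holds for all $\lambda$.

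If $\epsilon_j=-1$, then (2.3) gives $T'(\theta_j)=(\frac\mu2+o(\mu))T(\theta_j)$. So $T$ has a zero within $O(1/\mu)$ of $\theta_j$. There are $m$ such indices, so these are all the zeros of $T$. They are therefore simple and real, and they lie at $\theta_j-(2+o(1))/\mu$. In the same way, the zeros of $\widetilde T$ lie at $\theta_j+(2+o(1))/\mu$ for $\epsilon_j=+1$.

Normalize $T,\widetilde T$ as products of sines and put $f=e^{\mu w/2}\widetilde T/T$. At any lift $w_j$ of $\theta_j$,
$$\log|f(w_j)|=\tfrac\mu2w_j+O(\log\mu),\qquad(\log|f|)''(w_j)\sim-\epsilon_j\mu^2/4 .$$
The function $f$ has no zeros, poles or critical points off $\mathbb R$. So $|f|$ is strictly monotone along each curve of the net. By the second estimate, $|f|$ increases along the curve leaving $w_j$ if $\epsilon_j=+1$, and decreases if $\epsilon_j=-1$.

Each chord therefore has one end of each sign, and $|f|$ is larger at the minus end. By the first estimate, the minus end is the right end. For $p\geq0$, Lemma 2.5 gives at least $m$ chords per period, so they use all $m$ minus signs. ∎

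### 3.2 Continuation

Fix $p\in\mathsf P_n$ and put $m=(n-p)/2$. Let $\mu\ne0$ be real, or complex with $|\mu|<1$. Denote by $\mathsf S_p(\theta,\mu)$ the multiset of solutions with parameters (2.4). Since
$$q^2(2\lambda+q^2-1)-p^2\mu^2=(q^2-p^2)(\mu^2+q^2),$$
the number $p\mu$ is a root of only one factor of (1.2). So $\mathsf S_p(\theta,\mu)$ has $\binom nm$ elements, and their symmetric polynomials are holomorphic in $(\theta,\mu)$.

These polynomials are locally bounded near $\mu=0$, and hence extend holomorphically across it. This defines a multiset $\mathsf S_p(\theta,0)$ of $\binom nm$ solutions, and $\mathsf S_p$ is continuous on $\mathfrak X_n\times\mathbb R$.

For even $n$ and $\lambda>-3/2$, let $\mathsf S_0(\theta,\lambda)$ be the multiset of solutions with $\nu=0$. By (1.2) it has $\binom n{n/2}$ elements, with analytic symmetric polynomials.

**Proposition 3.2.** *For all these real parameters, including $\mu=0$, the multiset $\mathsf S_p$ consists of distinct real solutions of type $p$. There is one for each link pattern with $(n-p)/2$ chords, and each depends analytically on the parameters.*

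*Proof.* Let $\Omega$ be the set of parameters at which $\mathsf S_p$ consists of real solutions of type $p$, one for each pattern. It is nonempty by Lemma 3.1.

The set $\Omega$ is closed. Indeed, limits of real solutions of type $p$ are real and of type $p$. By Lemma 2.5 they keep their patterns, so they remain distinct.

The set $\Omega$ is also open. The multiset is stable under complex conjugation, so distinct real points remain real under a small perturbation. They have type $p$ automatically if $p=0$ or $\mu\ne0$. The case $\mu=0$ follows by taking a limit in $\mu$. Lemma 2.5 again preserves the patterns.

The parameter set is connected, so $\Omega$ is all of it. Finally, distinct points with analytic symmetric polynomials are analytic. ∎

**Lemma 3.3.** *Let $p\in\mathsf P_n$, and let $u$ be a complex solution with $\lambda=(1-p^2)/2$ and $\nu=0$. Suppose that $n$ is odd, or that $V$ contains a trigonometric polynomial $T$ of degree $m=(n-p)/2$. Then $u\in\mathsf S_p(\theta,0)$.*

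*Proof.* For odd $n$, formula (1.2) and continuity show that $u$ is a limit of points of $\mathsf S_p(\theta,\pm\mu)$ as $\mu\to0$.

Let $n$ be even. The function $W/T^2$ is periodic and has no residues. So $V$ contains
$$T\int W/T^2=\widetilde T+cwT,$$
with $c\in\mathbb C$ and $\widetilde T\in\mathcal T_{n-m}$. Thus $(T,\widetilde T,c)$ solves, at $\mu=0$, the equation
$$T\widetilde T'-T'\widetilde T+\tfrac\mu2T\widetilde T+cT^2=W. \tag{3.1}$$
Fix the coefficient of $e^{-imw/2}$ in $T$, and choose the primitive so that this coefficient vanishes in $\widetilde T$. Then (3.1) is a system of $n+1$ equations in $n+1$ complex unknowns.

For each nearby solution of (3.1), the functions
$$e^{-\mu w/4}T,\qquad e^{\mu w/4}\widetilde T+\tfrac{2c}\mu\big(e^{\mu w/4}-e^{-\mu w/4}\big)T$$
have Wronskian $W$. At $\mu=0$ the second is read as $\widetilde T+cwT$. By Lemma 2.4 they give a solution of (1.1) with parameters (2.4).

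At $\mu=0$ this solution determines $V$, then $T$ by minimal growth, and then $\widetilde T$ and $c$. Since $\mathsf S(\theta,\lambda)$ is finite, our solution of (3.1) is isolated. An isolated zero of a holomorphic map between spaces of equal dimension persists under perturbation. So $u$ is a limit of points of $\mathsf S_p(\theta,\mu)$. ∎

### 3.3 Loewner curves

*Proof of Proposition 1.4.* We may assume that $u$ is a gradient with constant $\nu$. This is part of Theorem 1.1, whose proof does not use the present subsection.

Put $v(w)=\cot\frac{w-\theta_j}2$. Differentiating $H_j=\lambda$ shows that, along the flow,
$$\dot u_k=-\partial_{\theta_k}H_j=-u_kv'(\theta_k)-3v''(\theta_k),\qquad k\ne j.$$
Consider
$$D=\partial_tQ+vQ'+2v'Q-\tfrac12v'''.$$
The formulas for $\dot\theta_k$ and $\dot u_k$ cancel its pole at $\theta_k$. The identities $\dot\theta_j=u_j$ and $Q_j=u_j^2/16$ leave at most a simple pole at $\theta_j$. Since $D$ is periodic and vanishes at $\pm i\infty$, it is identically zero.

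Let $\phi_t$ be the covering map of the Loewner chain, so that $\partial_t\phi_t=v(\phi_t)$. The Schwarzian derivative of $f_t$ is $-2Q$. Hence that of $f_t\circ\phi_t$ has time derivative $-2(D\circ\phi_t)\phi_t'^2=0$. It follows that
$$f_t\circ\phi_t=M_t\circ f_0 \tag{3.2}$$
for a real Möbius map $M_t$. The driving function is smooth, so it generates a simple curve. By (3.2), $f_0$ is real or infinite on that curve. ∎

*Proof of Corollary 1.3.* Put $T=\prod_a\sin\frac{w-\zeta_a}2$ and $y=e^{-\mu w/4}T$. The relations (1.3) say that $W/y^2$ has no residues. So $y$ and $y\int W/y^2$ span a space as in Lemma 2.4.

The resulting solution lies in $\mathsf S_p$ with $p=n-2m$. If $\mu=0$ and $p\geq1$, this uses Lemma 3.3. The solution determines the line $\mathbb Cy$ through its exponent at $+i\infty$, and this line is stable under $*$. The upper bound and the symmetry follow from Proposition 3.2.

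Conversely, each element of $\mathsf S_p$ has such a solution $y$. Its zeros solve (1.3) provided that $y(\theta_j)\ne0$ for all $j$. With the Frobenius normalization, $y(\theta_j)$ is analytic in $\theta$.

Suppose it vanishes identically. Take $y$ as the denominator of $f_t$ in (3.2). Transport by $\phi_t$ preserves the exponent at $+i\infty$, so $M_t$ fixes $\infty$. Then $f_0$ is infinite along the whole curve, which is impossible. ∎

## 4 Global solutions

*Proof of Theorem 1.1.* Proposition 3.2 supplies analytic sections in all the listed cases. At $(\lambda,\nu)=(-3/2,0)$ with $n$ even, the list is completed by Lemma 4.3. These sections are gradients by Lemma 2.2.

Conversely, let $u$ be a continuous section. By (1.2), $\nu$ takes finitely many values, so it is constant.

Suppose that $\nu\ne0$, or that $n$ is odd, or that $\lambda>-3/2$. By (1.2) and Lemma 3.3, $u(\theta)$ lies in a fixed $\mathsf S_p$ for all $\theta$. The branches of $\mathsf S_p$ are pointwise distinct, so $u$ is one of them.

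Suppose that $n$ is even, $\nu=0$ and $\lambda<-3/2$. By Proposition 4.2, $u$ is nowhere elliptic. So it has type $p$ everywhere, with $p\in\mathsf P_n$ and $\lambda=(1-p^2)/2$. By Lemma 3.3 it is again a branch of $\mathsf S_p(\cdot,0)$.

The remaining case is Lemma 4.3. ∎

### 4.1 Collision of two points

Let $n\ge4$ and consider the wall
$$\mathfrak W=\{\theta_1=\theta_2<\theta_3<\dots<\theta_n<\theta_1+2\pi\}.$$
The other walls are obtained by cyclic relabelling.

**Lemma 4.1.** *Let $u$ be a continuous section with $\nu=0$. One of the following holds at all points of $\mathfrak W$.*

1. *Every limit of $Q$ has a double pole at the collision point.*
2. *The vector $(u_3,\dots,u_n)$ converges to the value of a continuous section on $\mathfrak X_{n-2}$, with the same $\lambda$ and with $\nu=0$. The function $Q$ converges to the function (2.1) of that section.*

*Proof.* Let $\theta$ approach a point of $\mathfrak W$. Put $c=c_{12}\to\infty$, $s=u_1+u_2$ and $d=u_1-u_2$. The equation for the largest $|u_j|$ gives $u=O(c)$.

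For $k\ge3$ we have $c_{k1}-c_{k2}=O(1/c)$, so
$$c_{k1}u_1+c_{k2}u_2=O(1+|s|).$$
Since $s=-\sum_{k\ge3}u_k$, the equations with $k\geq3$ show that $u_3,\dots,u_n$ and $s$ are bounded. The sum and the difference of the first two equations now give
$$(d-6c)(d+2c)=O(1),\qquad s\,(d+2c)=O(1/c).$$
Thus $d/c$ is close to $-2$ or to $6$. By continuity and connectedness, the same alternative holds along all of $\mathfrak W$.

Let $w_0$ be the collision point and $C=\cot\frac{w-w_0}2$. The terms of (2.1) with $j=1,2$ equal
$$\Big(\frac38-\frac d{16c}\Big)(1+C^2)+\frac s8\,C+o(1).$$
If $d/c\to-2$, we are in case 1.

If $d/c\to6$, then $s\to0$ and these terms tend to zero. Likewise, for $k\geq3$,
$$c_{k1}u_1+c_{k2}u_2-\tfrac32(2+c_{k1}^2+c_{k2}^2)\to0.$$
So every limit point of $(u_3,\dots,u_n)$ solves (1.1) for $n-2$ points.

The set of limit points is connected and finite, so the limit exists. It is therefore continuous on $\mathfrak W$. By finiteness again, it does not depend on $w_0$. This is case 2. ∎

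### 4.2 Below the threshold

**Proposition 4.2.** *Let $n=2N$ and $\lambda<-3/2$. A continuous section with $\nu=0$ is nowhere elliptic.*

*Proof.* For $n=2$ and antipodal points, (1.1) reads $u_j^2=2\lambda+3<0$. So there is no section. We argue by induction and assume that $n\ge4$ and that $u$ is elliptic somewhere.

*Step 1: coordinates.* Write $2\lambda=1-4\vartheta^2$ with $\vartheta>1$, and put $\kappa_k=\frac{\vartheta-N}2+k$. At an elliptic point, $y_\circ$ does not have minimal growth at $-i\infty$, because $y_\circ^*$ does. Hence
$$y_\circ=y_a:=\sum_{k=0}^Na_ke^{i\kappa_kw},\qquad a_0=1,\quad a_N\ne0 .$$
The parameter $a$ ranges over an open subset of $\mathbb C^N$. The Wronskian of $V_a=\operatorname{span}(y_a,y_a^*)$ is a multiple of the real trigonometric polynomial
$$W_a=\sum_{k,l}\frac{\kappa_k+\kappa_l}2\,a_k\overline{a_l}\,e^{i(k-l)w}.$$
Its top coefficient is $\vartheta a_N/2\ne0$. If $W_a$ has $n$ distinct real zeros modulo $2\pi$, then Lemma 2.4 attaches to $a$ a real elliptic solution with parameters $(\lambda,0)$.

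On the open set where $u$ is elliptic, the map $\theta\mapsto a(\theta)$ is continuous and locally injective. Both spaces have real dimension $n$, so this map is open by invariance of domain.

*Step 2: the flow.* Evolve $y_a$ by $\partial_ty=-y''$ and renormalize, so that
$$a_k(t)=a_k\,e^{t(\kappa_k^2-\kappa_0^2)}.$$
Since $\kappa_N>|\kappa_k|$ for $k<N$, we have $W_{a(t)}/|a_N(t)|^2\to\kappa_N>0$ as $t\to\infty$.

Start from a point $a(\theta)$ of the section. There is then a first time $\tau<\infty$ at which $W_{a(t)}$ fails to have $n$ distinct real zeros. At time $\tau$ all its zeros are real and one is multiple.

For $t<\tau$, follow the zeros by a path $\theta(t)\in\mathfrak X_n$. The set of times at which $u(\theta(t))$ is the solution attached to $a(t)$ is closed by continuity, and open by Step 1. So the flow stays on the section for all $t<\tau$.

*Step 3: a generic starting point.* We claim that $W_a$, up to a scalar, determines $a$ up to finitely many choices.

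The map $a\mapsto V_a$ is injective. The spaces $V_a$ lie in the Grassmannian of planes in a fixed finite-dimensional space of entire functions. On this Grassmannian the Wronskian is a linear projection of the Plücker embedding without base points, so it is a finite map. This proves the claim.

Consequently, the parameters $a$ for which $W_a$ has only real zeros, at most $n-2$ of them distinct, form a semi-algebraic set of dimension at most $n-2$. The flow lines through this set fill a null set. By Step 1 we may start outside that null set. Then $W_{a(\tau)}$ has exactly one double zero $w_0$, and its other zeros are simple.

*Step 4: the collision.* At $w_0$, the vanishing orders of $V_{a(\tau)}$ are $(0,3)$ or $(1,2)$.

Suppose they are $(0,3)$. With $s=w-w_0$, choose a real basis $y_1=1+O(s)$ and $y_2=s^3+O(s^4)$ at time $\tau$. Evolve it by $\partial_ty=-y''$. Then
$$y_1y_2'-y_1'y_2=3s^2+6(\tau-t)+o\big(s^2+|\tau-t|\big).$$
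For $t$ slightly less than $\tau$ this has no real zero near $w_0$. But two real zeros converge to $w_0$, a contradiction.

So all elements of $V_{a(\tau)}$ vanish at $w_0$. Dividing by $\sin\frac{w-w_0}2$ gives a space of the kind in Step 1, with $N-1$ in place of $N$. Its Wronskian has $n-2$ distinct real zeros, so it defines an elliptic solution for $n-2$ points.

The division does not change $y/\sqrt W$. Hence, along the flow, $Q$ converges to the function (2.1) of this solution, which has no pole at $w_0$. We are therefore in case 2 of Lemma 4.1. It gives a continuous section on $\mathfrak X_{n-2}$ that is elliptic at one point, contradicting the induction hypothesis. ∎

### 4.3 At the threshold

We use the following result [Gol, EG1, EG2]. Consider rational functions of degree $N+1$ up to postcomposition with Möbius maps. The map sending a class to its critical points extends to a finite map between smooth varieties, the Wronski map, of degree
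$$\mathrm{Cat}_N=\frac1{N+1}\binom{2N}N.$$
Over any $2N$ distinct points of the unit circle there are $\mathrm{Cat}_N$ distinct classes. Each contains a function that is real on the circle. In particular, the classes depend analytically on the points.

**Lemma 4.3.** *For $n=2N$ and $(\lambda,\nu)=(-3/2,0)$ there are exactly $\binom nN$ smooth sections, and they are analytic.*

*Proof.* Let $g$ be one of the rational functions above, with critical points $e^{i\theta_j}$. Let $Q$ be $-\frac12$ times the Schwarzian derivative of $g(e^{iw})$. It has the form (2.1), with $Q(\pm i\infty)=-\frac14$. By Lemma 2.3 it gives a real solution with the required parameters. We obtain $\mathrm{Cat}_N$ distinct analytic sections.

Such a solution is elliptic exactly when $g(0)\notin\mathbb R\cup\{\infty\}$. This can be arranged, within the same section, by precomposing $g$ with an automorphism of the disc. So these sections differ from the $\binom n{N-1}$ branches of $\mathsf S_2(\cdot,0)$, which are nowhere elliptic. The total is
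$$\mathrm{Cat}_N+\binom n{N-1}=\binom nN.$$

Every real solution at $\theta$ lies on one of these sections. If it has type $2$, this is Lemma 3.3. If it is elliptic, then $y_\circ$ and $y_\circ^*$ have the same real eigenvalue. So $f$ is a rational function of $e^{iw}$. It is unramified at $0$ and $\infty$, and has exactly the simple critical points $e^{i\theta_j}$.

Finally, let $u$ be a smooth section. For each of the analytic sections above, take the closure of the interior of the set where it equals $u$. These finitely many closed sets cover $\mathfrak X_n$, because their interiors are dense. They are disjoint, because distinct analytic sections have distinct Taylor series at every point. By connectedness, one of them is all of $\mathfrak X_n$. ∎
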